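# Approximating Nash Social Welfare With Capacities by an Ascending Auction

Claude

*Autonomous unpublished manuscript*

## Abstract

We study the allocation of indivisible items to agents who have monotone *submodular* valuations and *capacities* on the sizes of their bundles. Gokhale, Sagar, Vaish, Viswanathan, and Yadav (2024) proved that the maximum Nash social welfare in this setting can be approximated within a factor of $6+\varepsilon$ in strongly polynomial time. We give a short proof of their theorem by replacing local search and rematching with an ascending auction that has two rules. The analysis consists of three lemmas, and the only outside result it needs is the Hungarian method. The same proof improves the factor to $4+\varepsilon$, and to $3+\varepsilon$ when there are no capacities.

## 1 Introduction

A good division of resources should create a large amount of value and leave no participant with too little of it. The *Nash social welfare*, the geometric mean of the agents' utilities, rewards both properties. In many applications each agent can also accept only a limited number of items. Gokhale et al. (2024, Theorem 3.1) gave the first constant-factor approximation for Nash welfare under such capacities and submodular valuations. They call this the *one-sided* problem, since the items have no preferences.

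Their proof adapts the method of Garg et al. (2023a). After a reduction to exact capacities, the algorithm sets aside a matching, runs a local search with two kinds of swaps on modified valuations, and then rematches the items it set aside. The analysis assigns prices to pairs of items and passes through an infeasible intermediate allocation. It takes eight lemmas, together with two quoted from Garg et al. (2023a). We know of no simpler proof in the literature.

| | Earlier factor | This paper |
|---|---|---|
| With capacities | $6+\varepsilon$ (Gokhale et al., 2024) | $4+\varepsilon$ (Theorem 3.1) |
| Without capacities | $3.56+\varepsilon$ (Bei et al., 2025) | $3+\varepsilon$ (Corollary 3.5) |

**Table 1:** Approximation factors for unweighted Nash welfare under submodular valuations and value queries. The earlier factors are the best known to us.

### Our Contributions

We reprove the one-sided theorem by a different method. The two-sided results of Gokhale et al. (2024) are independent of it, and we do not revisit them.

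- *A simpler proof*: Each agent has a target value. An agent below its target buys an item at an increased price if some item is worth that price, and otherwise lowers its target. A reserve price enforces the capacities. Four invariants and one application of the AM–GM inequality give the approximation guarantee. There are no swaps, endowed valuations, or rematching.
- *Better factors*: This argument yields the factors in Table 1, with a deterministic, strongly polynomial algorithm.

### Related Work

We first describe the closest results and then the sources of the ideas we use.

**Submodular valuations.** Without capacities, Garg et al. (2023b) introduced the scheme of matching first and rematching last. It underlies the first constant-factor approximation (Li and Vondrák, 2021), the $(4+\varepsilon)$-approximation by local search (Garg et al., 2023a), and a $5$-approximation by rounding a fractional allocation (Chekuri et al., 2025). Bei et al. (2025) obtain $3.56+\varepsilon$ by randomized rounding of a configuration LP, with a partly computer-assisted analysis. Their result also covers weighted agents, which ours does not.

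**Prices and Nash welfare.** Our bound on the optimum caps prices at $1$ and accounts separately for the product of the prices above $1$. This device is due to Cole and Gkatzelis (2018), who used it for additive valuations through spending-restricted equilibria. Garg et al. (2019) compute approximate equilibria of this kind for divisible goods by an auction, and apply them to Nash welfare. Controlling the price of an integral bundle up to one item is an idea of Barman et al. (2018).

**Auctions and thresholds.** Ascending auctions for the assignment problem are classical (Demange et al., 1986; Bertsekas, 1988), as is bounding their prices along alternating paths. Pricing items by submodular marginal values appears in Lehmann et al. (2006) and in the ascending processes of Fu et al. (2012). Our reserve price is a version of the threshold rule for submodular maximization under a cardinality constraint (see, e.g., Badanidiyuru et al., 2014). Our contribution is to combine these ideas with falling targets, so that the auction itself produces the final allocation.

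## 2 Preliminaries

For a vector $p$ indexed by items and a set $S$, we write $p(S)=\sum_{j\in S}p_j$.

**Problem instance.** There is a set $N$ of $n$ agents and a set $M$ of $m\ge 2$ items (the case of one item is trivial). Agent $i$ has an integer capacity $c_i\ge1$ and a valuation $v_i:2^M\to\mathbb{Q}_{\ge0}$. An *allocation* is a tuple $A=(A_i)_{i\in N}$ of disjoint sets of items, which need not cover $M$. It is *feasible* if $|A_i|\le c_i$ for every $i$. The problem Capacitated One-Sided NSW asks for a feasible allocation that maximizes
$$\mathrm{NSW}(A)=\Big(\prod_{i\in N}v_i(A_i)\Big)^{1/n}.$$
An *$\alpha$-approximation algorithm* returns a feasible allocation with at least $1/\alpha$ of the maximum. Multiplying a valuation by a positive constant does not affect this guarantee.

**Valuations.** We write $v_i(j)=v_i(\{j\})$ and $v_i(j\mid R)=v_i(R\cup\{j\})-v_i(R)$. Each $v_i$ is monotone and has $v_i(\emptyset)=0$. It is also *submodular*, meaning that $v_i(j\mid T)\ge v_i(j\mid R)$ whenever $T\subseteq R$ and $j\notin R$. Adding the items of $S\setminus R$ to $R$ one at a time shows that
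$$v_i(S)\le v_i(R)+\sum_{j\in S\setminus R}v_i(j\mid R)\qquad\text{for all }R,S\subseteq M.\tag{1}$$

**Query and arithmetic model.** We use the model of Gokhale et al. (2024). A value query returns $v_i(S)$, and each arithmetic operation or comparison takes unit time.

**Assignment duality.** We use the Hungarian method (Kuhn, 1955; Schrijver, 2003, Chapter 17) in multiplicative form.

**Fact 2.1.** *Let $(a_{ij})_{i\in N,j\in M}$ be a nonnegative matrix whose positive entries contain a matching that covers $N$. In $\mathrm{poly}(n,m)$ time, one can find an injection $\tau:N\to M$ and numbers $b_i>0$ and $q_j\ge1$ such that*
$$a_{ij}\le b_iq_j\ \text{ for all }i,j,\qquad a_{i\tau(i)}=b_iq_{\tau(i)}\ \text{ for all }i,\qquad q_j=1\ \text{ for }j\notin\tau(N).$$

To obtain this from the usual statement, add $m-n$ rows of ones and give each positive entry the weight $\log a_{ij}$. The method returns a perfect matching and feasible dual variables $\log b_i,\log q_j$ that are tight on it. A column matched to an added row must minimize $q_j$, so it suffices to rescale until $\min_jq_j=1$. The method only adds, subtracts, and compares weights, so it can work directly with the $a_{ij}$ and never computes a logarithm.

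## 3 Approximation Algorithm for the One-Sided Model

This section proves the following theorem. Already the choice $\varepsilon=1$ implies the $(6+\varepsilon)$-approximation theorem of Gokhale et al. (2024), for every value of their $\varepsilon$.

**Theorem 3.1.** *For every $\varepsilon>0$, Capacitated One-Sided NSW with submodular valuations has a deterministic $(4+\varepsilon)$-approximation algorithm whose running time and number of value queries are $\mathrm{poly}(n,m,1/\varepsilon)$.*

We begin with the terms needed to describe the algorithm. Fix a step size $\lambda=1+\delta$, where $\delta\in(0,1]$ is rational.

**States.** A *state* consists of an allocation $R=(R_i)_{i\in N}$, a *price* $p_j\ge0$ for each item, and a *target* $u_i>0$ for each agent. Agent $i$ is *satisfied* if $v_i(R_i)\ge u_i$.

**Reserve prices.** An agent is willing to pay $x$ for an item that adds at least $x$ times its target to its value. Agent $i$ must pay at least $1/c_i$ for each item it buys. Any $c_i$ items that it holds therefore satisfy it, and the algorithm never has to count items.

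> **Algorithm 1: Ascending auction for Nash welfare**
>
> *Phase 1: Choose a starting state.*
>
> 1. If the agents cannot be matched to distinct items of positive value, return the empty allocation. Otherwise, apply Fact 2.1 to $a_{ij}=v_i(j)$ and divide each $v_i$ by $b_i$.
> 2. Choose $K\in\{m,m^2,\dots,m^{n+1}\}$ such that no $q_j$ lies in $(K/m,K]$.
> 3. Set all targets to $K$. For each $i$ with $q_{\tau(i)}>K$, give $\tau(i)$ to $i$ at price $q_{\tau(i)}/K$. All other items are unallocated and have price $0$.
>
> *Phase 2: Run the auction.*
>
> 4. While some agent $i$ is unsatisfied, perform one of the following steps.
>    - **Bid.** If some item $j\notin R_i$ has $v_i(j\mid R_i)\ge u_i\max\{\lambda p_j,1/c_i\}$, raise $p_j$ to $\max\{\lambda p_j,1/c_i\}$ and move $j$ to $R_i$, taking it from its owner if it has one.
>    - **Concession.** If there is no such item, replace $u_i$ by $u_i/\lambda$.
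> 5. Return $R$.

By (1), every bundle of positive value contains an item of positive value. Hence line 1 returns only if the optimum is zero, and we disregard this case from now on. After the rescaling in line 1,
$$v_i(j)\le q_j\quad\text{and}\quad v_i(\tau(i))=q_{\tau(i)}\ge1\qquad\text{for all }i\in N,\ j\in M.\tag{2}$$
The number $K$ exists because the $n+1$ candidate intervals are disjoint subsets of $(1,\infty)$, while at most $n$ of the $q_j$ exceed $1$.

**Valid states.** Call a state *valid* if the following conditions hold for every agent $i$.

- **(V1)** Each item of $R_i$ has price at least $1/c_i$, and unallocated items have price $0$.
- **(V2)** $v_i(T)\ge u_i\,p(T)$ for every $T\subseteq R_i$.
- **(V3)** After deleting at most one suitably chosen item, $R_i$ has total price less than $1$.
- **(V4)** $v_i(S)\le\lambda^2u_i\big(1+|S|/c_i+p(S)\big)$ for every $S\subseteq M$.

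Our first lemma checks these conditions step by step.

**Lemma 3.2 (Invariants).** *Every state reached by Algorithm 1 is valid.*

*Proof.* Initially, each bundle is empty or consists of one item $j$ with $p_j>1$ and $v_i(j)=u_ip_j$. This gives (V1)–(V3). An item with $q_j>K$ lies in $\tau(N)$ and so has $q_j=Kp_j$, while every other item has $q_j\le K/m$. By (1) and (2), $v_i(S)\le q(S)\le K(1+p(S))$, which gives (V4).

*Suppose $i$ bids on $j$.* Condition (V1) holds by the choice of the new price, and (V4) persists because no price falls. The previous owner of $j$ retains (V2) and (V3), since both pass to subsets. Let $R_i$ denote the bidder's bundle before the bid. The bidder was unsatisfied, so (V2) gives $p(R_i)\le v_i(R_i)/u_i<1$. This proves (V3) for $R_i\cup\{j\}$. For $T\subseteq R_i$, submodularity gives
$$v_i(T\cup\{j\})\ge v_i(T)+v_i(j\mid R_i)\ge u_i\,p(T)+u_ip_j$$
at the new price $p_j$. This proves (V2).

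*Suppose $i$ concedes.* Conditions (V1) and (V3) do not involve targets, and (V2) becomes weaker. Let $u_i$ be the new target, so that the old one was $\lambda u_i$. The agent was unsatisfied and could not bid, so (1) gives
$$v_i(S)\le\lambda u_i+\sum_{j\in S\setminus R_i}\lambda u_i\max\{\lambda p_j,1/c_i\}\le\lambda^2u_i\big(1+|S|/c_i+p(S)\big).$$
This is (V4). ∎

Next we show that the invariants certify the approximation factor. Theorem 3.1 needs only the case $\theta=1$ of the following lemma.

**Lemma 3.3 (Welfare bound).** *In a valid state with all agents satisfied, $R$ is feasible. Moreover, if $\theta>0$ and $O$ is an allocation with $|O_i|\le\theta c_i$ for all $i$, then*
$$\mathrm{NSW}(O)\le(3+\theta)\lambda^2\,\mathrm{NSW}(R).$$

*Proof.* Factor each price as $p_j=s_j\ell_j$, where $s_j=\min\{p_j,1\}$ and $\ell_j=\max\{p_j,1\}$.

By (V3), $R_i$ consists of a set $T$ with $p(T)<1$ and at most one further item. By (V1), $|T|<c_i$, so $|R_i|\le c_i$. It also follows that $s(R_i)\le2$ and that at most one item of $R_i$ has $\ell_j>1$. If there is such an item, then $v_i(R_i)\ge v_i(j)\ge u_i\ell_j$ by (V2). If there is none, we use $v_i(R_i)\ge u_i$. In both cases, $v_i(R_i)\ge u_i\prod_{j\in R_i}\ell_j$. Unallocated items have $s_j=0$ and $\ell_j=1$, so
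$$s(M)\le2n\qquad\text{and}\qquad\prod_{i\in N}v_i(R_i)\ge\prod_{i\in N}u_i\prod_{j\in M}\ell_j.\tag{3}$$

On the other hand, (V4) and $\ell_j\ge1$ give
$$v_i(O_i)\le\lambda^2u_i\Big(1+\theta+\sum_{j\in O_i}s_j\ell_j\Big)\le\lambda^2\big(1+\theta+s(O_i)\big)\,u_i\prod_{j\in O_i}\ell_j.$$
Multiply these inequalities over all agents. Since the $O_i$ are disjoint, (3) and the AM–GM inequality yield
$$\frac{\mathrm{NSW}(O)}{\mathrm{NSW}(R)}\le\lambda^2\prod_{i\in N}\big(1+\theta+s(O_i)\big)^{1/n}\le\lambda^2\Big(1+\theta+\frac{s(M)}{n}\Big)\le(3+\theta)\lambda^2.\qquad∎$$

It remains to count the steps. Let $c_{\max}=\max_ic_i$.

**Lemma 3.4 (The auction ends quickly).** *Phase 2 performs $O\big(\frac m\delta(n\log m+\log c_{\max})\big)$ steps.*

*Proof.* Let $\beta=3\lambda^2\le12$. We claim that, in a valid state, every unsatisfied agent $i$ has $u_i\ge\beta^{-n}$.

Take any agent $k$ and let $j=\tau(k)$. By (2) and (V4),
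$$1\le q_j=v_k(j)\le\beta u_k\max\{1,p_j\}.$$
If $p_j<1$, this gives $u_k\ge1/\beta$. If $p_j\ge1$, then $j$ has an owner $k'$ by (V1), and we draw an arc $k\to k'$ (possibly a loop). In that case (V2) and (2) give $u_{k'}p_j\le v_{k'}(j)\le q_j\le\beta u_kp_j$, so $u_k\ge u_{k'}/\beta$.

By (V3), nobody owns two items of price at least $1$. Since $\tau$ is injective, at most one arc enters each agent. By (V2), the unsatisfied agent $i$ owns no such item, so no arc enters $i$. The walk along arcs from $i$ therefore never repeats an agent. After at most $n-1$ arcs it reaches an agent with no outgoing arc, whose target is at least $1/\beta$. The claim follows.

Targets start at $K$ and only unsatisfied agents concede. Hence each agent concedes at most $1+\log_\lambda(K\beta^n)$ times.

Just after a bid by $i$ on $j$, we have
$$\frac{q_j}{Kc_{\max}}\le p_j\le\frac{v_i(j)}{u_i}\le\beta^nq_j.$$
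The first inequality holds because either $p_j$ started at $q_j/K$, or else $q_j\le K$ and now $p_j\ge1/c_i$. The other two follow from (V2), (2), and the claim. Each further bid on $j$ multiplies $p_j$ by at least $\lambda$, so $j$ receives at most $1+\log_\lambda(Kc_{\max}\beta^n)$ bids.

Summing over agents and items gives the lemma, since $K\le m^{n+1}$, $n\le m$, and $\ln\lambda\ge\delta/2$. ∎

The theorem now follows by choosing the step size.

*Proof (of Theorem 3.1).* We may assume $\varepsilon\le1$. We may also replace each $c_i$ by $\min\{c_i,m\}$, which leaves the feasible allocations unchanged. Run Algorithm 1 with $\delta=1/\lceil9/\varepsilon\rceil$.

Phase 1 takes $\mathrm{poly}(n,m)$ time and $nm$ queries. By Lemma 3.4, Phase 2 stops after $O(nm\log m/\varepsilon)$ steps, each using $O(m)$ queries and arithmetic operations. At that point all agents are satisfied, and the state is valid by Lemma 3.2. Apply Lemma 3.3 with $\theta=1$ to an optimal feasible allocation $O$. The output is feasible, and its approximation factor is at most $4(1+\delta)^2\le4+9\delta\le4+\varepsilon$. ∎

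When there are no capacities, the reserve prices can be made negligible.

**Corollary 3.5 (No capacities).** *For every $\varepsilon>0$, Nash social welfare with submodular valuations and no capacities has a deterministic $(3+\varepsilon)$-approximation algorithm whose running time and number of value queries are $\mathrm{poly}(n,m,1/\varepsilon)$.*

*Proof.* Choose $\delta$ as above and run Algorithm 1 with $c_i=m/\delta$ for all $i$. Every allocation $O$ has $|O_i|\le\delta c_i$. Lemmas 3.2 and 3.3 therefore give the factor $(3+\delta)(1+\delta)^2\le3+8\delta\le3+\varepsilon$, and Lemma 3.4 bounds the running time. Any unallocated items can be handed out arbitrarily. ∎

*Remark (Role of the matching).* Phase 1 is needed only for the running time. The state with empty bundles, zero prices, and targets $u_i=v_i(M)$ is also valid. From that state, however, the number of steps can depend on the magnitudes of the values.

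## 4 Concluding Remarks

We have shown that an ascending auction with falling targets approximates Nash welfare under submodular valuations, and that a reserve price handles capacities at an additive cost of $1$ in the factor. We do not know whether the factors $4$ and $3$ are tight for this auction. It is also natural to ask whether the method extends to weighted agents or to matroid constraints. Under a matroid constraint an agent may have to release an item, so the invariant that every priced item has an owner would need a substitute.
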